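\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Non-Algebraic Singularities of K\"ahler Moduli Spaces]{Non-Algebraic Singularities of Moduli Spaces of Constant Scalar Curvature K\"ahler Metrics}
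\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli spaces of polarized K\"ahler manifolds and of constant scalar curvature K\"ahler metrics need not be algebraic, even formally at a point. This happens in every complex dimension at least two, for K\"ahler classes defined over any prescribed real field other than $\Q$. We also show that every singularity of finite type over $\C$ is the deformation space of a polarized product of curves.
\end{abstract}

\maketitle

\section{Introduction}

The local structure of moduli spaces of K\"ahler manifolds has been studied mostly for rational K\"ahler classes. Fujiki \cite{Fuj84} and Schumacher \cite{Sch84} constructed a complex space $\gM$ whose points are the isomorphism classes of pairs $(X,\kappa)$, where $X$ is a non-uniruled compact K\"ahler manifold and $\kappa$ is an arbitrary K\"ahler class. Together they constructed a moduli space $\gM^{\rm csc}$ of constant scalar curvature K\"ahler (cscK) metrics \cite{FuSc90}. When $\kappa$ is rational these spaces are locally algebraic \cite{Art69,Vie95}, and by a theorem of Vakil \cite{Vak06} every singularity of finite type over $\Z$ then occurs as a deformation space, up to smooth factors. It is natural to ask whether local algebraicity survives when $\kappa$ is irrational. Here we show that it does not, already for surfaces with ample canonical bundle and classes with coefficients in $\Q(\sqrt2)$. At the same time we realize every singularity of finite type over $\C$, with no smooth factor at all.

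There were reasons to expect the opposite answer. For tori and K3 surfaces the deformation space of $(X,\kappa)$ is smooth for every $\kappa$. Moreover, Fujiki and Donaldson \cite{Fuj92,Don97} describe $\gM^{\rm csc}$ as an infinite dimensional symplectic quotient, and the analogous quotients in gauge theory, the moduli spaces of flat unitary connections, have algebraic local models \cite{GoMi88}. It is true that the locus where an irrational class stays of type $(1,1)$ can be a transcendental subset of an algebraic parameter space, in contrast with the theorem of Cattani, Deligne and Kaplan \cite{CDK95}. However, this concerns the embedding of the locus and says nothing about its singularities. The graph of a transcendental function is, after all, smooth.

The paper is arranged as follows. Section 2 collects what we need about polarized deformations and the modular function $\lambda$. In Section 3 we study two families of curves, of genus two and five. In Section 4 we compute the deformation spaces of products of these curves with certain real classes, and in Section 5 we show which equations can be obtained in this way. Section 6 lowers the dimension and removes the automorphisms. In Section 7 we adapt an example of Whitney \cite{Whi65} and finish the proof of the main theorem.

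A germ of a complex space, possibly non-reduced, is called {\it algebraic} if it is isomorphic to the germ at a closed point of a scheme of finite type over $\C$. By \cite[Corollary 1.6]{Art68} this depends only on the completed local ring. Two germs $Z,Z'$ are {\it stably isomorphic} if $Z\times(\C^a,0)\cong Z'\times(\C^b,0)$ for some $a,b$. Let $\HH$ be the upper half plane and $\lambda:\HH\to\C\setminus\{0,1\}$ the Legendre modular function. Given a subfield $k\subset\R$, put $\F=\C$ if $k=\R$ and $\F=\Q$ otherwise. A {\it $k$-modular germ} is a subspace of a germ $(\HH^d,\tau)$ defined by finitely many polynomials over $\F$ in the functions
$$\lambda(Az_j),\qquad A\in\GL_2^+(k),\quad j=1,\dots,d,$$
where $z_1,\dots,z_d$ are the coordinates. Since $\lambda$ is a local biholomorphism, every algebraic germ is $\R$-modular. We write $\Def(X,\kappa)$ for the deformation space of the pair $(X,\kappa)$.

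The idea of the construction is to take a product of curves with many elliptic quotients, and to perturb its canonical class in the mixed K\"unneth components. A deformation that preserves the perturbed class must preserve the elliptic quotients, together with prescribed real M\"obius relations among their periods. Each curve of genus five has three quotients with Legendre invariants $u$, $v$ and $uv$, and so it performs a multiplication. As in the universality theorems of Mn\"ev \cite{Mne88} and Vakil, a few such operations suffice to write down any polynomial equation.

\begin{theorem}\label{main}
Let $k\subset\R$ be a subfield, let $Z$ be a $k$-modular germ, and let $n\geq2$.
\begin{itemize}
\item There is a product $Y$ of curves of genus two and five, with a class $\kappa\in H^2(Y,k)$ containing a cscK metric, such that $\Def(Y,\kappa)\cong Z$.
\item There is a projective $n$-fold $X$ with $K_X$ ample and $\Aut(X)$ trivial, with a class $\kappa\in H^2(X,k)$ containing a cscK metric, such that $\Def(X,\kappa)$ is stably isomorphic to $Z$. The germs of $\gM$ and $\gM^{\rm csc}$ at $(X,\kappa)$ are both isomorphic to $\Def(X,\kappa)_{\rm red}$.
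\end{itemize}
For $k=\R$ this applies to every algebraic germ $Z$. For every $k\neq\Q$ one can choose $Z$ so that the germs of $\gM$ and $\gM^{\rm csc}$ at $(X,\kappa)$ are not algebraic.
\end{theorem}

\begin{remarks}\

\noindent 1. The last statement is sharp in both $k$ and $n$. It fails for rational classes by the results recalled above, and it fails for curves.

\noindent 2. The class $\kappa$ can be taken arbitrarily close to $c_1(K_X)$, with $X$ and $\Def(X,\kappa)$ unchanged. The Kuranishi space of $X$ itself is smooth. So $X$ is a smooth point of the moduli space of K\"ahler--Einstein metrics, and the singularity is created by an arbitrarily small change of the class.

\noindent 3. Quotients of affine varieties by reductive groups are algebraic. Hence $\gM^{\rm csc}$ cannot in general be described, even locally, as such a quotient.

\noindent 4. Fixing the class is essential to our argument. We do not decide whether the Kuranishi space of an unpolarized compact K\"ahler manifold is always algebraic.
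\end{remarks}

\section{Preliminaries}

All manifolds are connected, and germs are replaced by small representatives without comment. We refer to \cite{Voi02} for the Hodge theory of families.

\subsection{Polarized Deformations}
Let $X$ be a projective manifold with $K_X$ ample, and let $\pi:\cX\to\Def(X)$ be its Kuranishi family. The group $\Aut(X)$ is finite and the family is universal, so $\Aut(X)$ acts on it. In all our examples $\Def(X)$ is smooth, and we assume this here. The sheaves $R^q\pi_*\cO_\cX$ are locally free and commute with base change. A class $\gamma\in H^q(X,\C)$ extends to a constant section of $R^q\pi_*\C$, and we denote by $[\gamma]$ its image in $R^q\pi_*\cO_\cX$. Thus $[\gamma](t)$ is the $(0,q)$ part of $\gamma$ on the fiber $X_t$.

For a real class $\gamma$ of type $(1,1)$ we let $\Def(X,\gamma)\subset\Def(X)$ be the zero scheme of $[\gamma]$. When $\gamma$ is a K\"ahler class this is the deformation space of the polarized manifold $(X,\gamma)$. Since $[c_1(K_X)]=0$, we have
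\begin{equation}\label{shift}
\Def(X,c_1(K_X)+\epsilon\gamma)=\Def(X,\gamma)\qquad\text{for all real }\epsilon\neq0.
\end{equation}

We give the moduli spaces their reduced structure, and we use two known facts about them. First, for $X$ as above the germ of $\gM$ at $(X,\kappa)$ is $\Def(X,\kappa)_{\rm red}/\Aut(X,\kappa)$ \cite{Fuj84,Sch84}, and the same holds for $\gM^{\rm csc}$ when $\kappa$ contains a cscK metric \cite{FuSc90}. Second, on a compact manifold without holomorphic vector fields the existence of a cscK metric persists under small deformations of the complex structure and the K\"ahler class \cite{FuSc90,LeSi94}. Now $c_1(K_X)$ contains a K\"ahler--Einstein metric \cite{Aub78,Yau78}, so these facts and Equation (\ref{shift}) give

\begin{proposition}\label{csc}
Suppose that $K_X$ is ample and $\Def(X)$ is smooth, and let $\gamma$ be a real $(1,1)$ class. For all small $\epsilon>0$ the class $\kappa=c_1(K_X)+\epsilon\gamma$ contains a cscK metric. If $\Aut(X)$ is trivial, the germs of $\gM$ and $\gM^{\rm csc}$ at $(X,\kappa)$ are isomorphic to $\Def(X,\gamma)_{\rm red}$.
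\end{proposition}

\subsection{The Modular Function}
For $u\in\C\setminus\{0,1\}$ let $E_u$ be the elliptic curve $y^2=x(x-1)(x-u)$. The map $\lambda:\HH\to\C\setminus\{0,1\}$ is the universal covering, with deck group $\Gamma(2)/\pm1$, and it pulls the family $E_u$ back to the family $\C/(\Z+\sigma\Z)$, $\sigma\in\HH$. Hence there is a basis $a,b$ of $H^1(E_{\lambda(\sigma)},\Q)$, constant in $\sigma$, such that
\begin{equation}\label{period}
H^{1,0}(E_{\lambda(\sigma)})=\C\,(\sigma a+b).
\end{equation}
We need the classical formulas
\begin{equation}\label{lambda}
\lambda(-1/\sigma)=1-\lambda(\sigma),\qquad \lambda\Bigl(\frac{\sigma}{\sigma+1}\Bigr)=\frac1{\lambda(\sigma)},\qquad \lambda(\ii)=\frac12 .
\end{equation}
Finally, $\lambda(\ii t)$ is real and strictly decreasing for $t>0$, and $\lambda(\ii t)\sim16e^{-\pi t}$ as $t\to\infty$.

\section{Two Families of Bielliptic Curves}

An involution $\iota$ of a curve $C$ of genus $g\geq2$ is {\it bielliptic} if $C/\iota$ has genus one. Its invariant subspace $H^1(C,\Q)^\iota$ then has dimension two. We first show that the Hodge structure detects the fixed locus $\Def(C)^\iota$, including its scheme structure. Note that $[a](0)\neq0$ for every non-zero real class $a\in H^1(C,\R)$.

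\begin{lemma}\label{biell}
Let $\iota$ be a bielliptic involution of $C$ and let $a,b$ be a basis of $H^1(C,\Q)^\iota$. The zero scheme of the section $[b]$ of $R^1\pi_*\cO/\cO\,[a]$ is the smooth germ $\Def(C)^\iota$.
\end{lemma}

\begin{proof}
The involution has $2g-2$ fixed points. Its invariant quadratic differentials are the quadratic differentials on $C/\iota$ with at most simple poles at the branch points. So $\Def(C)^\iota$ is smooth of dimension $2g-2$, that is, of codimension $g-1$. Over $\Def(C)^\iota$ the involution acts on each fiber, and $[a]$ and $[b]$ lie in the invariant part of $R^1\pi_*\cO$, which has rank one. Hence our section vanishes on $\Def(C)^\iota$. The bundle $R^1\pi_*\cO/\cO\,[a]$ has rank $g-1$, so it remains to show that the derivative of the section at $0$ is surjective.

Choose $c\in\C$ such that $\omega=ca+b$ is the class of a holomorphic form. Our section is also represented by $[\omega]$. By Griffiths' formula \cite[Chapter 10]{Voi02} the derivative of $[\omega]$ along $\xi\in H^1(C,T_C)$ is, up to sign, the product $\xi\cdot\omega\in H^1(C,\cO_C)$. The map $\xi\mapsto\xi\cdot\omega$ is Serre dual to multiplication by $\omega$ from $H^0(C,K_C)$ to $H^0(C,K_C^2)$. The latter is injective, so the former is surjective.
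\end{proof}

We now describe the curves that we use. Let $u,v\in\C\setminus\{0,1\}$.

A curve of {\it type I}, defined for $u\neq v$, has function field
$$\C(x)\Bigl(\sqrt{x(x-1)(x-u)},\ \sqrt{x(x-1)(x-v)}\Bigr).$$
It is a Galois cover of $\PP^1$ with group $G=\Z_2^2$, branched over five points, and so has genus two. Changing the sign of one of the two square roots gives two bielliptic involutions, which generate $G$. Their quotients are $E_u$ and $E_v$.

A curve of {\it type II}, defined for $uv\neq1$, has function field
$$\C(x)\Bigl(\sqrt{x-uv},\ \sqrt{x-1},\ \sqrt{x-u},\ \sqrt{x}\Bigr).$$
These are the classical Humbert curves. Such a curve is a Galois cover of $\PP^1$ with group $G=\Z_2^4$, branched over the five distinct points $uv,1,u,0,\infty$, and so has genus five. Changing the sign of one of the four square roots gives four involutions, which generate $G$. Each has eight fixed points and is therefore bielliptic. It fixes the product of the other three roots, so its invariant cohomology is pulled back from the elliptic curve defined by that product. After an affine change of $x$ these four elliptic curves are, in order,
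\begin{equation}\label{humbert}
E_u,\qquad E_v,\qquad E_{uv},\qquad E_{(uv-1)/(u-1)}.
\end{equation}

We call these distinguished involutions the {\it ports} of the curve. A curve of type I has two ports and a curve of type II has four. In both cases we put $B(C)=\Def(C)^G$. Deforming $C$ together with its $G$-action amounts to moving the five branch points, so $B(C)$ is a smooth surface germ with coordinates $u,v$. The action of $G$ on $\Def(C)$ can be linearized and the ports generate $G$. Hence, as schemes,
\begin{equation}\label{fixed}
B(C)=\bigcap_{\text{ports }p}\Def(C)^p.
\end{equation}

To each port $p$ we have attached a family of elliptic curves $E_{f_p}$, where $f_p$ is a function on $B(C)$. A {\it base value} for $p$ is any $\tau_p\in\HH$ with $\lambda(\tau_p)=f_p(0)$. It determines a {\it period} $\sigma_p:B(C)\to\HH$ by the conditions $\lambda(\sigma_p)=f_p$ and $\sigma_p(0)=\tau_p$. By Equation (\ref{period}) there is a basis $a_p,b_p$ of $H^1(C,\Q)^p$ such that
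\begin{equation}\label{ab}
[b_p]=-\sigma_p\,[a_p]\qquad\text{on }B(C).
\end{equation}
For both types the periods of the first two ports are coordinates on $B(C)$.

\section{Real Classes on Products of Curves}

By a {\it diagram} over $k$ we mean a finite collection of curves $C_1,\dots,C_N$ of types I and II, with a base value for each port, together with a set of {\it edges}. An edge $e=(p,q,A)$ consists of two ports $p,q$ on different curves and a matrix $A\in\GL_2^+(k)$ with $\tau_q=A\tau_p$. We require that
\begin{enumerate}
\item every port lies on at least one edge, and
\item any two curves are joined by at most one edge.
\end{enumerate}

\begin{proposition}\label{diagram}
Given a diagram over $k$, let $Y=C_1\times\dots\times C_N$. Then $K_Y$ is ample, $\Def(Y)$ is smooth, and there is a $(1,1)$ class $\gamma\in H^2(Y,k)$ such that $\Def(Y,\gamma)$ is the subspace of $\prod_\nu B(C_\nu)$ defined by the equations
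\begin{equation}\label{edge}
\sigma_q=A\sigma_p,\qquad (p,q,A)\text{ an edge}.
\end{equation}
\end{proposition}

\begin{proof}
The factors have genus at least two, so $K_Y$ is ample and the K\"unneth formula gives $H^1(Y,T_Y)=\bigoplus_\nu H^1(C_\nu,T_{C_\nu})$. Thus $\Def(Y)=\prod_\nu\Def(C_\nu)$, which is smooth. Let $\mathcal H_\nu$ be the pullback to $\Def(Y)$ of the bundle $R^1\pi_*\cO$ of the $\nu$-th factor. Then
\begin{equation}\label{kunneth}
R^2\pi_*\cO_\cY=\bigoplus_{\mu<\nu}\mathcal H_\mu\otimes\mathcal H_\nu .
\end{equation}
For an edge $e=(p,q,A)$ with $p$ on $C_\mu$ and $q$ on $C_\nu$, define a class in $H^1(C_\mu,k)\otimes H^1(C_\nu,k)$ by
$$\gamma_e=b_p\otimes(A_{11}a_q+A_{21}b_q)-a_p\otimes(A_{12}a_q+A_{22}b_q).$$
By Equation (\ref{ab}), on $\prod_\nu B(C_\nu)$ we have
\begin{equation}\label{gammae}
[\gamma_e]=\bigl((A_{21}\sigma_p+A_{22})\sigma_q-(A_{11}\sigma_p+A_{12})\bigr)\,[a_p]\otimes[a_q].
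\end{equation}
This vanishes at the origin, so the real class $\gamma_e$ has type $(1,1)$ on $Y$. Put $\gamma=\sum_e\gamma_e$. By condition (2) different edges contribute to different summands of (\ref{kunneth}). Hence $\Def(Y,\gamma)$ is the intersection of the schemes $\Def(Y,\gamma_e)$.

Now work over all of $\Def(Y)$. The image of $[\gamma_e]$ in $(\mathcal H_\mu/\cO\,[a_p])\otimes\mathcal H_\nu$ is
$$[b_p]\otimes[A_{11}a_q+A_{21}b_q].$$
Since $A$ is invertible, the second factor comes from a non-zero real class. It is therefore part of a local frame of $\mathcal H_\nu$. So the ideal of $\Def(Y,\gamma_e)$ contains the components of $[b_p]$ modulo $[a_p]$, and by Lemma \ref{biell} it contains the ideal of $\Def(C_\mu)^p$. Reducing modulo $[a_q]$ instead gives $[A_{21}b_p-A_{22}a_p]\otimes[b_q]$, so it also contains the ideal of $\Def(C_\nu)^q$.

Condition (1) and Equation (\ref{fixed}) now show that $\Def(Y,\gamma)$ is a closed subspace of $\prod_\nu B(C_\nu)$. By Equation (\ref{gammae}) it is defined there by the equations (\ref{edge}).
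\end{proof}

\section{The Realization of Modular Germs}

The aim of this section is to prove

\begin{theorem}\label{product}
Let $Z$ be a $k$-modular germ. There is a product $Y$ of curves of genus two and five, which can be taken of arbitrarily large dimension, and a $(1,1)$ class $\gamma\in H^2(Y,k)$ such that $\Def(Y,\gamma)\cong Z$.
\end{theorem}

Let $Z\subset(\HH^d,\tau)$ be defined by $P_1,\dots,P_r$. These are polynomials over $\F$ in the functions $\lambda(Az_j)$, and they vanish at $\tau$. We first break them up into elementary operations, in the manner of von Staudt's constructions in projective geometry. Some care is needed because $\lambda$ omits the values $0$ and $1$.

A {\it program} is a finite sequence of holomorphic germs $s_1,\dots,s_m:(\HH^d,\tau)\to\HH$ that begins with $z_1,\dots,z_d$, and in which each later term $s_l$ is of one of the following kinds:
\begin{enumerate}
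\item[(a)] $s_l=As_j$, where $j<l$ and $A\in\GL_2^+(k)$;
\item[(b)] $\lambda(s_l)=\lambda(s_j)\lambda(s_{j'})$, where $j<j'<l$;
\item[(c)] $s_l$ is a constant in $k(\ii)\cap\HH$.
\end{enumerate}
Two programs can be merged into one, and a term can be repeated by using (a) with $A=1$. Let $\cC$ be the set of functions $\lambda(s)$ for which $s$ occurs in some program.

\begin{lemma}\label{program}
The functions $P_1+\frac12,\dots,P_r+\frac12$ belong to $\cC$.
\end{lemma}

\begin{proof}
The set $\cC$ contains the functions $\lambda(Az_j)$. By Equation (\ref{lambda}) it contains $\frac12$, and it is closed under $f\mapsto1-f$ and $f\mapsto1/f$. If $f,h\in\cC$ and $(fh)(\tau)\neq1$, then $fh$ lifts through the covering $\lambda$, so $fh\in\cC$ by (b).

Next, $\cC$ contains $\F\setminus\{0,1\}$. For $k=\R$ this follows from (c). Otherwise we obtain $2$ and $-1$ from $\frac12$. From an integer $a\geq2$ we obtain $-a$ and then $1+a$. This gives all integers other than $0$ and $1$, and products with their inverses give the remaining rational numbers.

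Let $\cU$ be the set of germs $f$ such that $cf\in\cC$ for some $c\in\F^*$. Its elements do not vanish at $\tau$, and it contains $\F^*$. Multiplying by a constant, we see that
\begin{equation}\label{UC}
f\in\cU\ \text{ and }\ f(\tau)\neq1\quad\Longrightarrow\quad f\in\cC.
\end{equation}
Clearly $\cU$ is closed under inversion. Given $f,h\in\cU$, choose $c,c'\in\F^*$ such that none of $cf$, $c'h$ and $cc'fh$ takes the value $1$ at $\tau$. Then $cc'fh\in\cC$. So $\cU$ is a multiplicative group.

Suppose now that $f,h\in\cU$ and $(f+h)(\tau)\neq0$. Then $-h/f\in\cC$ by (\ref{UC}). Hence $1+h/f\in\cC$, and so $f+h\in\cU$.

Finally, let $P$ be one of the $P_j$ and write $P+\frac12$ as a sum of non-zero monomials $m_1+\dots+m_a$. Each of them lies in $\cU$. Choose $c\in\F^*$ such that no partial sum $c+m_1+\dots+m_b$ vanishes at $\tau$. By induction $c+P+\frac12\in\cU$, and adding $-c$ gives $P+\frac12\in\cU$. Its value at $\tau$ is $\frac12$, so (\ref{UC}) applies.
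\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Choose a program $s_1,\dots,s_m$ and indices $l_1,\dots,l_r$ with $\lambda(s_{l_j})=P_j+\frac12$. By repeating terms we arrange that $m$ is as large as we please and that each of $z_1,\dots,z_d$ is used in a step of kind (a). We build a diagram in three stages.

First take five curves $R_j$, $j\in\Z_5$, of type I, each with base values $\ii$ and $2\ii$. Join the first ports of $R_j$ and $R_{j+1}$ for all $j$, using $\sigma\mapsto-1/\sigma$ on one edge and the identity on the other four. Join the second ports of $R_j$ and $R_{j+2}$ for all $j$, using $\sigma\mapsto-4/\sigma$ on one edge and the identity on the other four. These ten edges join ten different pairs of curves. Their equations say that the first periods all equal a root of $\sigma^2+1$ and that the second periods all equal a root of $\sigma^2+4$. The roots are simple, so the equations define the reduced origin of $\prod_jB(R_j)$.

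The group $\GL_2^+(k)$ is transitive on $k(\ii)\cap\HH$. So a port of any further curve of type I can be joined to the first port of one of the $R_j$, provided that its base value lies in $k(\ii)$. We say that such a port is {\it pinned}, since the new equation makes its period constant. We use $R_0$ to pin first ports and $R_1$ to pin second ports, and we never pin a port twice.

Second, for $l=1,\dots,m$ take a curve $D_l$ of type I whose first port has base value $s_l(\tau)$. For each $l>d$ we proceed according to the kind of $s_l$.
\begin{enumerate}
\item[(a)] Join the first ports of $D_j$ and $D_l$ using the matrix $A$.
\item[(b)] Add a curve of type II with $u=\lambda(s_j(\tau))$ and $v=\lambda(s_{j'}(\tau))$. This is allowed because $uv=\lambda(s_l(\tau))\neq1$. In view of (\ref{humbert}) we may give its first three ports the base values $s_j(\tau)$, $s_{j'}(\tau)$ and $s_l(\tau)$. Join them by the identity to the first ports of $D_j$, $D_{j'}$ and $D_l$. Choose any base value for the fourth port, and join this port by the identity to the first port of a new curve $D_l'$ of type I with that base value.
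\item[(c)] Pin the first port of $D_l$.
\end{enumerate}
For the second port of each $D_l$ and $D_l'$ choose a base value in $\Q(\ii)\cap\HH$ at which $\lambda$ differs from its value for the first port, and pin this second port.

Consider the equations of all the edges introduced so far. Taken in order, they express each coordinate on $\prod_\nu B(C_\nu)$, other than the first periods of $D_1,\dots,D_d$, as a holomorphic function of those $d$ periods, and they impose no other condition. So they define a smooth germ isomorphic to $(\HH^d,\tau)$, on which the first period of $D_l$ is the function $s_l$.

Third, pin the first ports of $D_{l_1},\dots,D_{l_r}$. This is possible because $s_{l_j}(\tau)$ lies in $\lambda^{-1}(\frac12)=\Gamma(2)\ii\subset\Q(\ii)$. It adds the equations $s_{l_j}=s_{l_j}(\tau)$. Since $\lambda$ is a local biholomorphism, $s_{l_j}-s_{l_j}(\tau)$ is a unit times $\lambda(s_{l_j})-\frac12=P_j$. Thus the equations of all the edges define a germ isomorphic to $Z$.

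By construction every port lies on an edge and no two curves are joined twice. Proposition \ref{diagram} now gives the result.
\end{proof}

\section{Hypersurface Sections}

We lower the dimension by taking sections of high degree. This is a standard device, see \cite{Hor76,Vak06}, and the treatment of the irregularity goes back to Kodaira \cite{Kod56}. We include the proof because we have to keep track of the class $\gamma$.

\begin{lemma}\label{slice}
Let $Y$ be a projective manifold of dimension $N\geq3$ with $K_Y$ ample and $\Def(Y)$ smooth, and let $\gamma$ be a real $(1,1)$ class. If $m$ is sufficiently large and $X\in|mK_Y|$ is smooth, then $K_X$ is ample, $\Def(X)$ is smooth, and $\Def(X,\gamma|_X)$ is stably isomorphic to $\Def(Y,\gamma)$.
\end{lemma}

\begin{proof}
Adjunction shows that $K_X$ is ample. Put $L=K_Y^m$ and let $s\in H^0(Y,L)$ define $X$. Since $N\geq3$, Serre vanishing and duality give, for large $m$,
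\begin{equation}\label{vanish}
H^q(Y,L)=0\quad(q>0),\qquad H^2(Y,T_Y\otimes L^{-1})=0.
\end{equation}

Let $\cY\to B=\Def(Y)$ be the Kuranishi family, and let $B'$ be a small ball about the origin in the total space of the vector bundle $R^1\pi_*\cO_\cY$. Since $B'$ is Stein, the tautological section gives a class in $H^1(\cY\times_BB',\cO)$. Its exponential is a line bundle $\mathcal N$ that is trivial on the central fiber. By (\ref{vanish}) the direct image of $K_{\cY/B}^m\otimes\mathcal N$ is a vector bundle on $B'$ whose central fiber is $H^0(Y,L)$. Let $S$ be the germ at $s$ of its total space. Then $S$ is smooth, $S\to B$ is a submersion, and the tautological section cuts out a smooth family $\cX\subset\cY\times_BS$ with central fiber $X$.

We claim that the Kodaira--Spencer map $\rho:T_sS\to H^1(X,T_X)$ is surjective. The normal bundle of $X$ is $L|_X$, so there is an exact sequence
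$$H^0(X,L|_X)\overset{\delta}{\longrightarrow}H^1(X,T_X)\overset{\beta}{\longrightarrow}H^1(X,T_Y|_X).$$
The map $\beta\rho$ is the composition $T_sS\to T_0B=H^1(Y,T_Y)\to H^1(X,T_Y|_X)$, and this is surjective by (\ref{vanish}). On the kernel $V$ of $T_sS\to T_0B$ we have $\rho=\delta\chi$, where $\chi:V\to H^0(X,L|_X)$ records the first order displacement of $X$ in $Y$. By construction $V$ is an extension of $H^1(Y,\cO_Y)$ by $H^0(Y,L)$. Compare this with the exact sequence
$$H^0(Y,L)\longrightarrow H^0(X,L|_X)\overset{\partial}{\longrightarrow}H^1(Y,\cO_Y).$$
An element of $V$ lying over the class of a cocycle $(c_{\mu\nu})$ is given by local sections $\dot s_\mu$ of $L$ with $\dot s_\mu-\dot s_\nu=c_{\mu\nu}s$, and $\chi$ sends it, up to sign, to the section $\dot s_\mu|_X$. So, up to sign, $\chi$ is the restriction map on $H^0(Y,L)$ and $\partial\chi$ is the projection onto $H^1(Y,\cO_Y)$. Hence $\chi$ is surjective, and the claim follows.

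The classifying map $S\to\Def(X)\subset(H^1(X,T_X),0)$ therefore has surjective differential. So $\Def(X)$ is smooth and $S\to\Def(X)$ is a submersion. For $t\in S$ the restriction $H^2(Y_t,\cO)\to H^2(X_t,\cO)$ is injective by the Lefschetz theorem. It thus embeds the first of the corresponding vector bundles on $S$ as a subbundle of the second, and it takes $[\gamma]$ to $[\gamma|_X]$. Hence $\Def(Y,\gamma)$ and $\Def(X,\gamma|_X)$ have the same inverse image in $S$, as schemes. Both maps from $S$ are submersions, and the lemma follows.
\end{proof}

\begin{proposition}\label{nfold}
Let $Y=C_1\times\dots\times C_N$ be a product of curves of genus at least two, let $\gamma$ be a real $(1,1)$ class, and let $2\leq n<N$. There is an $n$-dimensional submanifold $X\subset Y$ such that $K_X$ is ample, $\Def(X)$ is smooth, $\Aut(X)$ is trivial, and $\Def(X,\gamma|_X)$ is stably isomorphic to $\Def(Y,\gamma)$.
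\end{proposition}

\begin{proof}
Choose a point $y\in Y$ with trivial stabilizer in the finite group $\Aut(Y)$, and apply Lemma \ref{slice} $N-n$ times. By Bertini's theorem we may take each hypersurface to contain $y$ and no other point of the orbit of $y$. It only remains to show that the resulting manifold $X$ has no automorphisms.

By the Lefschetz theorem $H^0(X,\Omega^1_X)=\bigoplus_\nu V_\nu$, where $V_\nu=H^0(C_\nu,K_{C_\nu})$, and $H^0(Y,\Omega^2_Y)$ injects into $H^0(X,\Omega^2_X)$. So two forms $\omega=\sum\omega_\nu$ and $\eta=\sum\eta_\nu$ satisfy $\omega\wedge\eta=0$ on $X$ exactly when
$$\omega_\mu\otimes\eta_\nu=\eta_\mu\otimes\omega_\nu\qquad\text{for all }\mu\neq\nu.$$
If $\omega$ has at least two non-zero components, these equations force $\eta\in\C\,\omega$. If $0\neq\omega\in V_\mu$, they force $\eta\in V_\mu$. Hence the $V_\nu$ are precisely the maximal subspaces of dimension at least two on which the wedge product vanishes.

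It follows that the projection $\mathrm{pr}_\nu:X\to C_\nu$ has connected fibers. Indeed, if $X\to C'\to C_\nu$ is its Stein factorization, then maximality gives $H^0(C',K_{C'})=V_\nu$, and so $C'\cong C_\nu$ by the Riemann--Hurwitz formula. It also follows that any $f\in\Aut(X)$ permutes the $V_\nu$. If $f^*V_\nu=V_\mu$, then $\mathrm{pr}_\nu\circ f$ is constant on the general fiber of $\mathrm{pr}_\mu$. So it factors through a non-constant map $C_\mu\to C_\nu$, which is an isomorphism because the genera agree. These isomorphisms extend $f$ to an automorphism of $Y$. The extension sends $y$ to a point of $X$, hence to $y$, and so it is the identity.
\end{proof}

\section{Non-Algebraic Moduli Spaces}

Whitney \cite{Whi65} observed that five sheets meeting along a curve give a non-algebraic germ if their two cross-ratios are transcendentally related. We use a modular version of his example. Fix an irrational $\alpha>0$. On $(\HH^3,(\ii,\ii,\ii))$ take the coordinates $x=\lambda(z_1)-\frac12$, $y=\lambda(z_2)-\frac12$ and $z=z_3$, and let $W_\alpha$ be the hypersurface defined by
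\begin{equation}\label{whitney}
P=xy(x-y)\bigl(x-\lambda(z)y\bigr)\bigl(x-\lambda(\alpha z)y\bigr).
\end{equation}
This germ is $k$-modular whenever $\alpha\in k$. Since $0$, $1$, $\lambda(\ii)$ and $\lambda(\alpha\ii)$ are distinct, it is reduced, and it consists of five smooth sheets that meet pairwise transversally along $x=y=0$.

\begin{lemma}\label{nonalg}
No germ that is stably isomorphic to $W_\alpha$ is algebraic.
\end{lemma}

\begin{proof}
The functions $f=\lambda(z)$ and $h=\lambda(\alpha z)$ are algebraically independent over $\C$. Indeed, a polynomial relation near $\ii$ would hold on all of $\HH$. But for $z=\ii t$ and $t\to\infty$ we have $f^ah^b\sim16^{a+b}e^{-\pi(a+\alpha b)t}$. The numbers $a+\alpha b$ are distinct, so one monomial of the relation would dominate all the others.

It suffices to show that $W=W_\alpha\times(\C^c,0)$ is not algebraic for any $c\geq0$. The reduced singular locus of $W$ is the smooth germ $\Sigma=\{x=y=0\}$. Let $I\subset\cO_W$ be its ideal. Since $P$ is homogeneous in $x,y$ with coefficients in $\cO_\Sigma$, we have
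$$\bigoplus_{j\geq0}I^j/I^{j+1}=\cO_\Sigma[x,y]/(P).$$
So $I/I^2$ is free of rank two, and the projectivized normal cone
$$D=\Proj\bigoplus_{j\geq0}I^j/I^{j+1}\subset\PP(I/I^2)\cong\Sigma\times\PP^1$$
is the union of the five disjoint sections $0,\infty,1,f,h$. In particular $f$ and $h$ are cross-ratios of these sections, in any trivialization of $I/I^2$.

Suppose that $W$ is the germ of a scheme $W'$ of finite type. The reduced singular locus $\Sigma'$ of $W'$, its ideal $I'$ and its projectivized normal cone $D'$ are algebraic, and they induce $\Sigma$, $I$ and $D$. After shrinking $W'$ in the Zariski topology we may assume that $\Sigma'$ is smooth, affine and irreducible, and that $I'/I'^2$ is free. Then $D'$ is a proper closed subscheme of $\Sigma'\times\PP^1$. It therefore lies in the zero set of a non-zero binary form with coefficients in $\C[\Sigma']$. The five sections are roots of this form, so their cross-ratios $f$ and $h$ are algebraic over $\C(\Sigma')$.

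Choose regular functions $t_1,\dots,t_{c+1}$ on $\Sigma'$ that are local coordinates on $\Sigma$. They form a transcendence basis of the field $E=\C(\Sigma')(f,h)$. The $dt_j$ are a basis both of $\Omega_{E/\C}$ over $E$ and of the meromorphic $1$-forms on $\Sigma$ over the meromorphic functions. Since $f$ and $h$ are algebraically independent, $df\wedge dh$ is non-zero in $\Lambda^2\Omega_{E/\C}$, and hence non-zero on $\Sigma$. This is absurd, because $f$ and $h$ are both functions of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{product} gives a product of curves $Y$ of dimension greater than $n$ and a $(1,1)$ class $\gamma\in H^2(Y,k)$ with $\Def(Y,\gamma)\cong Z$. Let $\epsilon>0$ be small and rational. By Equation (\ref{shift}) and Proposition \ref{csc}, the class $c_1(K_Y)+\epsilon\gamma$ has the properties stated in the first item. For the second item take $X\subset Y$ as in Proposition \ref{nfold}, put $\kappa=c_1(K_X)+\epsilon\gamma|_X$, and apply Equation (\ref{shift}) and Proposition \ref{csc} again.

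Any algebraic germ can be embedded in some $\C^d$ with base point $(\frac12,\dots,\frac12)$. Its pullback by $(\lambda,\dots,\lambda)$ to $(\HH^d,(\ii,\dots,\ii))$ is an isomorphic $\R$-modular germ. This proves the statement about $k=\R$.

Finally, if $k\neq\Q$, choose an irrational $\alpha>0$ in $k$ and take $Z=W_\alpha$. Then $\Def(X,\kappa)$ is stably isomorphic to the reduced germ $W_\alpha$, so it is reduced. It is therefore the germ of both $\gM$ and $\gM^{\rm csc}$ at $(X,\kappa)$, and by Lemma \ref{nonalg} it is not algebraic.
\end{proof}

\end{document}
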